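\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\centerline{\Large\bf A short proof of the Li--Zhou integral test}
\medskip
\centerline{\Large\bf for spectrally positive L\'evy processes}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{Abstract}
\bigskip

Li and Zhou proved a zero-one law and an integral test for the finiteness of
an integral functional of a spectrally positive L\'evy process stopped at zero.
We give a short proof based on one pathwise inequality and one Laplace
transform. It needs no truncation, no conditioned process and no fluctuation
theory. The same inequality gives their second theorem, on paths that never
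reach zero.

\bigskip

\section{Introduction}

Let $Z$ be a L\'evy process without negative jumps, started at a positive
point, and let $\zeta$ be its first hitting time of $0$. For a nonnegative
Borel function $f$ on $(0,\infty)$, put
\[
A_t(f):=\int_0^t f(Z_s)\,ds,\qquad 0\le t\le\zeta .
\]
Running $Z$ with the inverse of this clock produces a continuous-state
nonlinear branching process with lifetime $A_\zeta(f)$. Whether $A_\zeta(f)$
is finite therefore decides extinction on $\{\zeta<\infty\}$ and explosion on
$\{\zeta=\infty\}$.

The model for such questions is the Engelbert--Schmidt zero-one law for
Brownian motion; see \cite[Proposition 3.6.27]{KS91}. Khoshnevisan et al.\
\cite{KSY} treated transient diffusions and spectrally negative L\'evy
processes, using Khas'minskii's lemma. For L\'evy processes drifting to
infinity, integral tests were found by Erickson and Maller \cite{EM} for
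monotone $f$, by D\"oring and Kyprianou \cite{DK} in the presence of local
times, and by Kolb and Savov \cite{KoS} without local times. The last paper
follows Batty \cite{Ba} in bounding the mean of the functional by means of the
successive times at which it crosses the multiples of a constant. Baguley et
al.\ \cite{BDK} showed, for any standard Markov process, that the functional
is finite with positive probability exactly when the potential of $f$ is
finite off some avoidable set.

The explicit test for $A_\zeta(f)$ is due to Li and Zhou \cite{LZ}. The main
step of their proof passes from finiteness with positive probability to
finiteness of a mean. They truncate the functional, stop it when it exceeds a
constant, and derive a self-bounding estimate under the law conditioned on
$\{\zeta<\infty\}$. They then evaluate the mean with the resolvent formula
for scale functions, and estimate the scale function through an Esscher
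transform. Their theorem on $\{\zeta=\infty\}$ uses two further inductions
over stopping times.

In this note we replace all three stopping arguments by the inequality
\begin{equation}\label{path}
\int_0^\zeta f(Z_t)\exp\Big(-\int_t^\zeta f(Z_s)\,ds\Big)dt\le 1 .
\end{equation}
It holds on every path, even if $A_\zeta(f)=\infty$, so nothing has to be
truncated. Its expectation says that $fu$ has potential at most $1$, where
$u(z)=\EE_z[e^{-A_\zeta(f)}]$. Since $Z$ cannot skip a level on its way down,
$u$ is bounded below near $0$ as soon as $A_\zeta(f)$ has a positive chance of
being finite on $\{\zeta<\infty\}$. It remains to estimate the potential
density near $0$, which we do directly from its Laplace transform.

The theorems below are those of \cite{LZ}, and our contribution is the shorter
route to them. The ingredients are classical. Inequality \eqref{path} is the
computation behind the Feynman--Kac formula; see \cite{FP} and
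\cite[Chapter IV]{BG}. The relevance of $u$ is pointed out in the introduction
of \cite{KoS}. Bounding the potential on a set from which the functional is
likely to stay small is the idea of \cite{Ba,KoS,BDK}. The use of continuous
downward passage to compare starting points, and the easy implication
(iii)$\Rightarrow$(ii) of Theorem \ref{t1}, are already in \cite{LZ}.

Section 2 fixes the notation and states the results. Section 3 proves them,
including the facts about the potential measure that are usually quoted.

\section{Notations and main results}

Let $Z$ be a spectrally positive L\'evy process that is not a subordinator.
We write $\PP_x$ for its law when $Z_0=x$, and $(\mathcal F_t)$ for its
filtration. For $\lambda,t\ge0$ we have
\begin{equation}\label{exponent}
\EE_x[e^{-\lambda Z_t}]=e^{-\lambda x+t\psi(\lambda)},
\end{equation}
where
\[
\psi(\lambda)=b\lambda+c\lambda^2+\int_{(0,\infty)}
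\big(e^{-\lambda r}-1+\lambda r1_{\{r\le1\}}\big)\pi(dr),
\]
with $b\in\mathbb R$, $c\ge0$ and $\int(1\wedge r^2)\pi(dr)<\infty$. Let
$\Phi\in[0,\infty)$ be the largest zero of the convex function $\psi$; it is
denoted by $\Phi(0)$ in \cite{LZ}. Then $\psi<0$ on $(0,\Phi)$ and $\psi>0$ on
$(\Phi,\infty)$.

Put $\tau_y:=\inf\{t\ge0:Z_t\le y\}$, so that $\zeta=\tau_0$. For a process
started above $y$, the absence of negative jumps gives $Z_{\tau_y}=y$ on
$\{\tau_y<\infty\}$. We use the convention $e^{-\infty}=0$. The symbols
$\int^\infty$ and $\int_{0+}$ denote integrals over some neighbourhood of
$\infty$ and of $0$.

The main theorem is \cite[Theorem 2.1]{LZ}. Here and below we allow $f$ to
vanish, since strict positivity plays no role in the proofs.

\begin{theorem}\label{t1}
Let $f\ge0$ be a Borel function on $(0,\infty)$ that is bounded on
$[\varepsilon,\infty)$ for each $\varepsilon>0$. For every $x>0$ the
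following are equivalent:
\begin{itemize}
\item[(i)] $\PP_x(A_\zeta(f)<\infty\mid\zeta<\infty)>0$;
\smallskip
\item[(ii)] $\PP_x(A_\zeta(f)<\infty\mid\zeta<\infty)=1$;
\smallskip
\item[(iii)] $\displaystyle\EE_x\Big[\int_0^\zeta f(Z_t)e^{-\lambda Z_t}dt
\,\Big|\,\zeta<\infty\Big]<\infty$ for some, or for all, $\lambda>0$;
\smallskip
\item[(iv)] $\displaystyle\int^\infty
\frac{f(1/\lambda)}{\lambda\psi(\lambda)}\,d\lambda<\infty$.
\end{itemize}
\end{theorem}

The next two statements are \cite[Theorem 2.2 and Corollary 2.3]{LZ}.

\begin{theorem}\label{t2}
Let $\Phi>0$, and let $f:(0,\infty)\to[0,\infty)$ be non-increasing. The
following are equivalent:
\begin{itemize}
\item[(i)] $\PP_x(A_\infty(f)<\infty\mid\zeta=\infty)>0$ for all $x>0$;
\item[(ii)] $\PP_x(A_\infty(f)<\infty\mid\zeta=\infty)=1$ for all $x>0$;
\item[(iii)] $\EE_x[A_{\tau_y}(f)]<\infty$ whenever $0<y<x$.
\end{itemize}
If $\psi'(0+)$ is finite, they are also equivalent to
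\begin{itemize}
\item[(iv)] $\int^\infty f(y)\,dy<\infty$.
\end{itemize}
\end{theorem}

\begin{corol}\label{cor}
Let $\Phi>0$, and let $f(y)=\int_0^\infty e^{-\lambda y}g(\lambda)\,d\lambda$
be finite for $y>0$, where $g\ge0$. Then {\rm(i)--(iii)} of Theorem \ref{t2}
hold if and only if $\int_{0+}g(\lambda)|\psi(\lambda)|^{-1}d\lambda<\infty$.
\end{corol}

For $f(y)=y^{-\theta}$ with $\theta>0$, the tests in Theorem \ref{t1} and
Corollary \ref{cor} become the integrability of
$\lambda^{\theta-1}/|\psi(\lambda)|$ at $\infty$ and at $0$. These are the
extinction and explosion criteria derived in \cite{LZ} for nonlinear branching
processes. The case $\theta=1$ goes back to Grey \cite{Gr}.

\section{Proofs of the main results}

For $x>0$, define the potential measure of the killed process and its Laplace
transform by
\[
\mu_x(dy):=\EE_x\Big[\int_0^\zeta 1_{\{Z_t\in dy\}}\,dt\Big],\qquad
\hat\mu_x(\lambda):=\int e^{-\lambda y}\mu_x(dy).
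\]

\begin{lemma}\label{l1}
Let $f:(0,\infty)\to[0,\infty)$ be Borel and put
$u(z):=\EE_z[e^{-A_\zeta(f)}]$. Then $\int fu\,d\mu_x\le1$ for every $x>0$.
\end{lemma}

\begin{proof}
For $t<\zeta$ let $R_t:=\int_t^\zeta f(Z_s)\,ds$. The times at which
$R_t<\infty$ form an interval, possibly empty. On this interval $e^{-R_t}$ is
locally absolutely continuous, takes values in $[0,1]$, and has derivative
$f(Z_t)e^{-R_t}$ a.e. Outside it, $e^{-R_t}=0$. This proves \eqref{path}. Now
take expectations in \eqref{path}, using Tonelli's theorem and the Markov
property $\EE_x[e^{-R_t}\mid\mathcal F_t]=u(Z_t)$ on $\{t<\zeta\}$.
\end{proof}

To describe $\mu_x$ we use the function
\[
\varphi(\lambda):=\frac{\psi(\lambda)}{\lambda-\Phi}
=\int_0^1\psi'\big(\Phi+s(\lambda-\Phi)\big)\,ds,\qquad\lambda>0,
\]
where the integral defines the value at $\lambda=\Phi$. It is positive. It is
also concave, because $\psi''(\lambda)=2c+\int r^2e^{-\lambda r}\pi(dr)$ is
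non-increasing. Hence
\begin{equation}\label{doubling}
\varphi(2\lambda)\le2\varphi(\lambda),\qquad \lambda>0.
\end{equation}

We quote two facts about measures on $[0,\infty)$ whose Laplace transforms are
finite on $(0,\infty)$; see \cite[Section XIII.1, Theorems 1a and 2a]{Fe}.
Such a measure is determined by its transform (uniqueness theorem). A finite
pointwise limit on $(0,\infty)$ of such transforms is the transform of a
measure on $[0,\infty)$ (continuity theorem).

The next lemma is known in substance. It is usually obtained from fluctuation
theory \cite[Theorem 2.7]{KKR} and the estimate for renewal functions in
\cite[Proposition III.1]{Be}. We prove it directly, using Dynkin's martingale
and a quadratic case of Karamata's device of comparing an indicator with
polynomials in an exponential.

\begin{lemma}\label{l2}
For $x,\lambda>0$ we have $\PP_x(\zeta<\infty)=e^{-\Phi x}$ and
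\begin{equation}\label{LT}
\hat\mu_x(\lambda)=\frac1{\varphi(\lambda)}
\int_0^x e^{-\lambda s}e^{-\Phi(x-s)}\,ds<\infty .
\end{equation}
On $(0,x)$ the measure $\mu_x$ has a density $m_x$ satisfying
\begin{equation}\label{density}
\frac{e^{-\Phi x}}{8\varphi(1/y)}\le m_x(y)\le\frac{e}{\varphi(1/y)} .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{exponent}, the process
$e^{-\lambda Z_t}-\psi(\lambda)\int_0^te^{-\lambda Z_s}ds$ is a martingale.
Put $h(t):=\EE_x[e^{-\lambda Z_t};t<\zeta]$. Optional stopping at
$t\wedge\zeta$ gives
\[
\psi(\lambda)\int_0^th(s)\,ds=\PP_x(\zeta\le t)+h(t)-e^{-\lambda x}.
\]
Let $\lambda\ne\Phi$. The right side is bounded in $t$, so $h$ is integrable.
Letting $t\to\infty$ along a sequence on which $h(t)\to0$, we obtain
\[
\psi(\lambda)\hat\mu_x(\lambda)=\PP_x(\zeta<\infty)-e^{-\lambda x}.
\]
The left side is nonnegative for $\lambda>\Phi$ and nonpositive for
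$\lambda<\Phi$, which forces $\PP_x(\zeta<\infty)=e^{-\Phi x}$. Dividing by
$\psi(\lambda)$ gives \eqref{LT}. The case $\lambda=\Phi>0$ follows because
$\hat\mu_x$ is monotone and the right side of \eqref{LT} is continuous.

By \eqref{LT}, $\hat\mu_x(\lambda)/x\to1/\varphi(\lambda)$ as $x\downarrow0$.
By the continuity theorem, $1/\varphi$ is the Laplace transform of a measure
$V$ on $[0,\infty)$. By the uniqueness theorem, \eqref{LT} then identifies
$\mu_x$ as the convolution of $V$ with $e^{-\Phi(x-s)}1_{[0,x]}(s)\,ds$. Thus
on $(0,x)$ it has the density
\[
m_x(y)=\int_{[0,y]}e^{-\Phi(x-y+z)}\,V(dz),
\]
which lies between $e^{-\Phi x}V([0,y])$ and $V([0,y])$. Finally, integrate
the inequalities
\[
e^{-z/y}\big(e^{-z/y}-e^{-1}\big)\le1_{[0,y]}(z)\le e^{1-z/y},\qquad z\ge0,
\]
against $V(dz)$. Together with \eqref{doubling}, this gives
\[
\frac{1/2-1/e}{\varphi(1/y)}\le\frac1{\varphi(2/y)}-\frac{1}{e\varphi(1/y)}
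\le V([0,y])\le\frac e{\varphi(1/y)} .
\]
Since $1/2-1/e>1/8$, we get \eqref{density}.
\end{proof}

\noindent\emph{Proof of Theorem} \ref{t1}.
By \eqref{density}, the condition
\begin{equation}\label{star}
\int_{(0,x)}f\,d\mu_x<\infty
\end{equation}
is equivalent to the finiteness of
\[
\int_0^x\frac{f(y)}{\varphi(1/y)}\,dy
=\int_{1/x}^\infty\frac{f(1/\lambda)}{\lambda^2\varphi(\lambda)}\,d\lambda .
\]
The last integrand is locally bounded, and
$\lambda^2\varphi(\lambda)\sim\lambda\psi(\lambda)$ as $\lambda\to\infty$.
So \eqref{star} is equivalent to (iv).

(i)$\Rightarrow$(iv). By (i),
$\beta:=\EE_x[e^{-A_\zeta(f)};\zeta<\infty]>0$. For $0<y<x$ we have
$\tau_y\le\zeta$, so the strong Markov property at $\tau_y$ gives
\[
\beta\le\EE_x\Big[\exp\Big(-\int_{\tau_y}^\zeta f(Z_s)\,ds\Big);
\tau_y<\infty\Big]\le u(y).
\]
Lemma \ref{l1} now yields $\int_{(0,x)}f\,d\mu_x\le1/\beta$, which proves
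\eqref{star}.

(iv)$\Rightarrow$(iii). For every $\lambda>0$, \eqref{star} and \eqref{LT}
give
\[
\EE_x\Big[\int_0^\zeta f(Z_t)e^{-\lambda Z_t}dt\Big]
\le\int_{(0,x)}f\,d\mu_x+\hat\mu_x(\lambda)\sup_{y\ge x}f(y)<\infty .
\]
Conditioning on an event of positive probability keeps this mean finite.

(iii)$\Rightarrow$(ii). If (iii) holds for one $\lambda$, the integral in it
is a.s.\ finite on $\{\zeta<\infty\}$. On that event $Z$ is bounded on
$[0,\zeta]$, so the factor $e^{-\lambda Z_t}$ can be dropped.

(ii)$\Rightarrow$(i) is trivial. \qed

\medskip

\noindent\emph{Proof of Theorem} \ref{t2}.
(i)$\Rightarrow$(iii). Fix $0<y<x$. By (i),
$\beta:=\EE_y[e^{-A_\zeta(f)};\zeta=\infty]>0$. Shifting a positive path
upwards keeps it positive and does not increase $A_\infty(f)$, so $u\ge\beta$
on $[y,\infty)$. Since $Z_t>y$ for $t<\tau_y$, Lemma \ref{l1} gives
$\EE_x[A_{\tau_y}(f)]\le1/\beta$.

(iii)$\Rightarrow$(ii). By (iii), $A_\infty(f)<\infty$ a.s.\ on
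$\{\tau_y=\infty\}$. This event is contained in $\{\zeta=\infty\}$. By Lemma
\ref{l2} its probability is $1-e^{-\Phi(x-y)}$, which tends to
$\PP_x(\zeta=\infty)$ as $y\downarrow0$. Hence
$\{\zeta=\infty\}=\bigcup_{n>1/x}\{\tau_{1/n}=\infty\}$ a.s., and (ii)
follows.

(ii)$\Rightarrow$(i) is trivial.

Now let $\psi'(0+)$ be finite, so that
$a:=\EE_0[Z_1]=-\psi'(0+)\in(0,\infty)$. The test (iv) in this setting goes
back to \cite{EM}, and it follows from the strong law of large numbers. Indeed,
a.s.\ we have $at/2\le Z_t\le2at$ for large $t$, and hence
$f(2at)\le f(Z_t)\le f(at/2)$. We have just seen that $\inf_tZ_t>0$ a.s.\ on
$\{\zeta=\infty\}$, so $f(Z_t)$ is bounded there. Thus, a.s.\ on this event,
$A_\infty(f)$ is finite exactly when (iv) holds. \qed

\medskip

\noindent\emph{Proof of Corollary} \ref{cor}.
For $0<y<x$, spatial homogeneity and Tonelli's theorem give
\[
\EE_x[A_{\tau_y}(f)]=\int f(y+z)\,\mu_{x-y}(dz)
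=\int_0^\infty g(\lambda)e^{-\lambda y}\hat\mu_{x-y}(\lambda)\,d\lambda .
\]
The integral over $(\Phi/2,\infty)$ is at most
$\hat\mu_{x-y}(\Phi/2)f(y)<\infty$. On $(0,\Phi/2]$, \eqref{LT} shows that
$|\psi(\lambda)|\hat\mu_{x-y}(\lambda)=e^{-\lambda(x-y)}-e^{-\Phi(x-y)}$,
which lies between two positive constants. So (iii) of Theorem \ref{t2} is
equivalent to the stated test. \qed

\end{document}
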